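\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tmd}{\mathrm{Tmd}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Sharp bounds on the threshold metric dimension beyond trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The threshold-$k$ metric dimension $\Tmd_k$ of a graph is the least number of sensors of range $k$ whose distance measurements detect and identify every vertex. Bartha, Komj\'athy and Raes found its minimum over trees of a given order. We extend their theorem to all connected graphs: if a graph has $n$ vertices, $c$ independent cycles and $\Tmd_k=m$, then
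\[
n\le (k+1)m+(m-1+c)\lceil k(k+1)/3\rceil .
\]
We determine for which $k,m,c$ equality is possible, and we describe all graphs that attain it, including all extremal trees. For graphs of Euler genus $g$ we prove $n\le 28(k+1)^3(m+g)$, whatever the number of cycles. The best earlier bounds were $O(k^4m)$ for planar graphs and $O_g(k^5m)$ for other surfaces. A construction shows that the new bound is optimal up to an absolute constant. Both upper bounds hold more generally for the number of distance profiles on an arbitrary set of $m$ vertices.
\end{abstract}

\section{Introduction}

Suppose that an infection starts at an unknown vertex of a graph $G$, and that a few vertices, the \emph{sensors}, report their distances from it. The least number of sensors whose reports always reveal the source is the \emph{metric dimension} of $G$, a parameter due to Slater \cite{slater75} and to Harary and Melter \cite{hm76}. We study the version in which a sensor has range $k$ and reports nothing about more distant vertices. If every vertex has to be detected and identified, the least number of sensors is the \emph{threshold-$k$ metric dimension} $\Tmd_k(G)$, also known as the truncated metric dimension \cite{bkr,fglty}.

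How small can $\Tmd_k$ be on $n$ vertices? Throughout the paper we write
\[
\gamma_k:=\left\lceil\frac{k(k+1)}{3}\right\rceil,\qquad
\Lambda_k:=\left\{\left\lfloor\frac{2k+4}{3}\right\rfloor,\left\lceil\frac{2k+4}{3}\right\rceil\right\}.
\]
The set $\Lambda_k$ has one element if $k\equiv1\pmod 3$, and two otherwise. Bartha, Komj\'athy and Raes \cite[Theorem 1.1]{bkr} answered the question for trees: the minimum is $\lceil (n+\gamma_k)/(k+1+\gamma_k)\rceil$. Our first result removes the assumption that the graph is a tree. The \emph{cyclomatic number} of a connected graph is $|E|-|V|+1$.

\begin{theorem}[Lower bound for connected graphs]\label{thm:main}
Let $k\ge1$, and let $G$ be a connected graph with $n$ vertices and cyclomatic number $c$. Then
\begin{equation}\label{eq:main}
\Tmd_k(G)\ge\left\lceil\frac{n+(1-c)\gamma_k}{k+1+\gamma_k}\right\rceil .
\end{equation}
If the right-hand side is an integer $m\ge1$ with $m-1+c\le|\Lambda_k|\binom m2$, then equality holds for some connected graph with $n$ vertices and cyclomatic number $c$.
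\end{theorem}

The case $c=0$ is the theorem of \cite{bkr}. For every fixed $k$ and $c$, the bound is attained for all large $n$. In words, each independent cycle lets the same number of sensors resolve at most $\gamma_k$ further vertices. The proof is a direct count that does not rely on the result for trees. It also identifies all largest graphs (Theorem \ref{thm:extremal}), whereas for trees \cite{bkr} described them only up to a rewiring operation.

The bound \eqref{eq:main} is weak when $c$ is comparable to $n$, as it is for grids. For graphs on a surface, our second result does not depend on $c$.

\begin{theorem}[Lower bound on surfaces]\label{thm:surface}
Let $k\ge1$, and let $G$ be a graph with $n$ vertices that embeds in a surface of Euler genus $g$. Then
\[
\Tmd_k(G)\ge\frac{n}{28(k+1)^3}-g .
\]
Already for planar graphs, $28$ cannot be replaced by a constant smaller than $8/9$.
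\end{theorem}

Thus one sensor accounts for order $k^2$ vertices in the largest trees, and for order $k^3$ vertices in the largest graphs on any fixed surface.

\subsection{Related work and open questions}

\emph{Algorithmic aspects.} Gutkovich and Yeoh \cite{gy} showed that computing the truncated metric dimension of a tree is NP-hard when $k$ is part of the input, and takes polynomial time when $k$ is fixed.

\emph{Graph theoretical aspects.} For $k=1$ our parameter is the location-domination number. It is at least $(n+1)/3$ on trees \cite{slater87} and, for $n\ge 18$, at least $(n+10)/7$ on planar graphs \cite{rs84}. For $k=1$, inequality \eqref{eq:main} also follows by counting edges, so its interest lies in $k\ge2$. The largest order of an arbitrary graph with given metric dimension and diameter was found in \cite{hmpsw}, and the truncated analogue in \cite{fglty}. Both grow exponentially with the number of sensors. Trees and outerplanar graphs of given diameter were treated in \cite{bdfhmp}. The cyclomatic number has mainly been used for \emph{upper} bounds on the metric dimension; see \cite{ss,cfh}.

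\emph{Profile complexity.} A closely related problem is to bound the number of distinct vectors of truncated distances to a set of $m$ vertices. Joret and Rambaud \cite{jr} proved the bounds $O(k^4m)$ for planar graphs and $O_g(k^5m)$ for Euler genus $g$, and gave a lower bound $\Omega(k^3m)$ for both classes. Beaudou, Bok, Foucaud, Quiroz and Raymond \cite{bbfqr} obtained $O(k^2m)$ for outerplanar graphs, $O_t(k^{t+1}m)$ for treewidth $t$, and $O_h(k^{3h-3}m)$ for $K_h$-minor-free graphs. Exact results for $k=1$ and given treewidth appear in \cite{bflp}. To our knowledge, the bounds of \cite{jr} were still the best for planar graphs and for surfaces. Proposition \ref{prop:surface} below closes both gaps.

\emph{Distance patterns in a disc.} Li and Parter \cite{lp} showed that the distances to a face of length $L$ in a plane graph form $O(L^3)$ patterns, up to additive constants. Fredslund-Hansen, Mozes and Weimann \cite{fmw} recently improved this to $O(L^2)$, through a connection with the weakly separated families of Leclerc and Zelevinsky \cite{lz}. Their result is an essential ingredient of Theorem \ref{thm:surface}. Our contribution there is a reduction from an arbitrary sensor set on an arbitrary surface to $O(m+g)$ discs of perimeter $O(k)$.

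\emph{Open questions.} We do not determine the best constant in Theorem \ref{thm:surface}, and it would be interesting to know whether $8/9$ is asymptotically correct for planar graphs. We also do not determine the largest order when $m-1+c>|\Lambda_k|\binom m2$. For $K_h$-minor-free graphs, the exponent of $k$ in the profile complexity is known to lie between $h-1$ and $3h-3$ \cite{jr,bbfqr}.

Section \ref{sec:model} contains the definitions, the detailed statements and an outline of the proofs. Section \ref{sec:prelim} sets up the forest used in both upper bounds on the order. Sections \ref{sec:A} and \ref{sec:B} prove Theorem \ref{thm:main} and classify the extremal graphs. Sections \ref{sec:C} and \ref{sec:D} prove the two halves of Theorem \ref{thm:surface}.

\section{Model and results}\label{sec:model}

Graphs are finite and simple, while \emph{multigraphs} may have loops and parallel edges. We write $d$ for the graph distance, fix $k\ge1$, and put $d_k:=\min\{d,k+1\}$. Surfaces are closed and connected. An embedding is \emph{cellular} if all its faces are open discs, and in that case $\#\text{vertices}-\#\text{edges}+\#\text{faces}=2-g$, where $g$ is the Euler genus. Planar graphs correspond to $g=0$.

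\begin{defn}[Profiles and resolving sets]
Let $G=(V,E)$ be a graph and let $S\subseteq V$ be a nonempty set of sensors. The \emph{profile} of a vertex $v$ is $\pi(v):=(d_k(v,s))_{s\in S}$, and $v$ is \emph{measured} if $d(v,S)\le k$. Let $N_k(G,S)$ be the number of distinct profiles of measured vertices. The set $S$ is \emph{threshold-$k$ resolving} if $N_k(G,S)=|V|$, and $\Tmd_k(G)$ is the least size of such a set.
\end{defn}

As in \cite{bkr}, every vertex has to be measured. Without this requirement, each upper bound on the order increases by one.

We bound $N_k(G,S)$ without assuming that $S$ is resolving.

\begin{prop}\label{prop:main}
If $G$ is connected with cyclomatic number $c$ and $|S|=m$, then
\[
N_k(G,S)\le(k+1)m+(m-1+c)\gamma_k .
\]
\end{prop}

To describe the case of equality we need two definitions. Note that $2\le\ell\le k+1$ for all $\ell\in\Lambda_k$.

\begin{defn}[Skeletons]\label{def:skeleton}
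Let $H$ be a connected loopless multigraph with vertex set $S$. Give each edge $e$ a length $\ell(e)\in\Lambda_k$, so that parallel edges get different lengths. Replacing each edge $e$ by a path of length $\ell(e)$ gives a \emph{skeleton}.

Let $x$ be an inner vertex of the path that replaces $e$, and suppose that it is $i\le\ell(e)/2$ steps from the end $s$ of this path. We call $s$ the \emph{owner} of $x$, choosing either end if $i=\ell(e)/2$, and we put $\rho(x):=k-\ell(e)+i\ge0$. A sensor $s$ is its own owner, and $\rho(s):=0$.
\end{defn}

\begin{defn}[Saturated pairs]\label{def:saturated}
Let $G$ arise from a skeleton by attaching one pendant path, possibly of length zero, to each vertex $x$. The vertices of this path at distance more than $\rho(x)$ from $x$ are \emph{surplus vertices} of the owner of $x$. The pair $(G,S)$ is \emph{saturated} if
\begin{itemize}
\item[(S1)] the path attached to each $x$ has length at least $\rho(x)$, and
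\item[(S2)] each sensor has exactly $k$ surplus vertices, and their distances from it are $1,2,\dots,k$.
\end{itemize}
\end{defn}

Every skeleton has a saturated extension: attach a path of length $k$ to each sensor, and a path of length $\rho(x)$ to each other vertex $x$. We call this the \emph{basic} extension. When $H$ is a tree, it is the construction of \cite{bkr}.

\begin{theorem}[The extremal graphs]\label{thm:extremal}
Let $G$ be connected, with $n$ vertices and cyclomatic number $c$, and let $|S|=m\ge1$. The following are equivalent:
\begin{itemize}
\item[(i)] $S$ is threshold-$k$ resolving and $n=(k+1)m+(m-1+c)\gamma_k$;
\item[(ii)] $(G,S)$ is saturated.
\end{itemize}
Such a pair exists if and only if $m-1+c\le|\Lambda_k|\binom m2$.
\end{theorem}

Theorem \ref{thm:surface} comes from the next two propositions.

\begin{prop}\label{prop:surface}
Let $G$ embed in a surface of Euler genus $g$, and let $|S|=m$. If $m+g\ge3$, then
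\[
N_k(G,S)\le m+(m+g-2)(28k^3+54k^2+29k).
\]
In all cases, $N_k(G,S)\le28(k+1)^3(m+g)$.
\end{prop}

\begin{prop}\label{prop:construction}
Let $k\ge2$ and $r:=\lfloor(k+1)/3\rfloor$. Suppose that a surface of Euler genus $g$ has a simplicial triangulation with $m$ vertices. Then some connected graph embedded in this surface has $\Tmd_k\le m$ and exactly
\[
m+2(m+g-2)(12r^3-6r^2+2r)
\]
vertices.
\end{prop}

Taking $k$ to be the diameter in Proposition \ref{prop:surface} gives a bound for the ordinary metric dimension.

\begin{corollary}
A connected graph of Euler genus $g$, diameter $D\ge1$ and metric dimension $\beta$ has at most $28(D+1)^3(\beta+g)$ vertices.
\end{corollary}

\subsection{Discussion and methodology}

The proof in \cite{bkr} rewires a tree until the paths between neighboring sensors are short and disjoint, and then optimizes the length of these paths. We keep the final optimization, which is the source of $\gamma_k$ and $\Lambda_k$. The rewiring is replaced by a charging argument that leaves the graph unchanged and allows the paths to overlap.

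\subsubsection*{Methodology, sketch of proof}
We join each vertex to a nearest sensor by a forest of shortest paths. Each of the $m-1+c$ edges outside the forest determines a walk between sensors.

Step A: We move a vertex towards its sensor for as long as this merely lowers all its distances in range by one. If the motion stops before the sensor, it stops on one of the walks. Each walk receives at most $\gamma_k$ profiles in this way.

Step B: Equality forces the walks to be internally disjoint and of optimal length. This produces a skeleton, on which all profiles can be computed.

Step C: On a surface, Euler's formula shows that $3(m+g-2)$ discs, each bounded by parts of two walks, cover all vertices other than the sensors. Each disc carries $O(k^2)$ distance patterns, and a pattern together with the distance to the nearest sensor determines a profile.

Step D: We construct a planar piece with about $4k^3/9$ vertices that is resolved by three sensors, and place a copy in each face of a triangulation.

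\section{Preliminaries: Links and sensor walks}\label{sec:prelim}

Fix $G$ and a set $S$ of $m$ sensors. Components without sensors contain no measured vertices, so we discard them. The \emph{depth} of a vertex is $\dep(v):=d(v,S)$.

\begin{defn}[Sensor forest and links]
For each $v\notin S$, choose a neighbor of depth $\dep(v)-1$ as the \emph{parent} of $v$. The edges from vertices to their parents form the \emph{sensor forest} $F$. It has $m$ trees, each rooted at a sensor. The edges of $G$ outside $F$ are the \emph{links}.
\end{defn}

If $G$ is connected with $n$ vertices, then $F$ has $n-m$ edges, so there are exactly $m-1+c$ links.

\begin{defn}[Sensor walks]
Let $e=pq$ be a link, with its ends in an arbitrary fixed order, and put $\ell(e):=\dep(p)+1+\dep(q)$. The \emph{sensor walk} $W_e=(x^e_0,\dots,x^e_{\ell(e)})$ goes in $F$ from the root of $p$ to $p$, crosses $e$, and goes in $F$ from $q$ to the root of $q$.
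\end{defn}

A sensor walk may repeat vertices, and its two ends may coincide. Its inner vertices are not sensors. Walks of this kind are familiar from Mehlhorn's Steiner tree algorithm \cite{mehlhorn}.

For a vertex $x$ and an integer $h\ge0$, define
\[
\Phi(x,h):=\big(\min\{h+d(x,s),\,k+1\}\big)_{s\in S}.
\]
This is the profile that the end of a pendant path of length $h$ at $x$ would have. In particular, $\Phi(x,0)=\pi(x)$.

\begin{defn}[Labels]\label{def:labels}
A \emph{label} is one of the following:
\begin{itemize}
\item a pair $(s,h)$ with $s\in S$ and $0\le h\le k$, whose \emph{vector} is $\Phi(s,h)$;
\item a triple $(e,i,h)$ with $e$ a link, $1\le i\le\ell(e)-1$ and $0\le h\le k-\max\{i,\ell(e)-i\}$, whose \emph{vector} is $\Phi(x^e_i,h)$.
\end{itemize}
\end{defn}

There are $(k+1)m$ labels of the first kind. A link with $\ell(e)=\ell$ has
\[
w(\ell):=\sum_{i=1}^{\ell-1}\big(k+1-\max\{i,\ell-i\}\big)_+
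\]
labels, where $y_+:=\max\{y,0\}$.

\section{Step A: Charging profiles to sensor walks}\label{sec:A}

\begin{lemma}[Charging]\label{lem:charge}
The profile of every measured vertex is the vector of some label.
\end{lemma}

\begin{lemma}[Optimal length]\label{lem:length}
For all $\ell\ge1$ we have $w(\ell)\le\gamma_k$, with equality if and only if $\ell\in\Lambda_k$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main} subject to Lemmas \ref{lem:charge} and \ref{lem:length}]
There are $m-1+c$ links, so
\begin{equation}\label{eq:chain}
N_k(G,S)\le(k+1)m+\sum_{e\text{ link}}w(\ell(e))\le(k+1)m+(m-1+c)\gamma_k .
\end{equation}
\end{proof}

\subsection{Proof that the charging works}

\begin{proof}[Proof of Lemma \ref{lem:charge}]
Let $v$ have depth $a\le k$, and let $v=v_0,v_1,\dots,v_a$ be the path in $F$ from $v$ to its root. Let $h$ be the largest index with $\pi(v)=\Phi(v_h,h)$. It exists because $h=0$ qualifies. If $h=a$, then $(v_a,a)$ is the required label.

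Suppose that $h<a$, and write $x:=v_h$ and $y:=v_{h+1}$. Since $x$ and $y$ are adjacent, $\Phi(x,h)\le\Phi(y,h+1)$ in every coordinate. By the maximality of $h$, the inequality is strict at some sensor $t$. This means that
\begin{equation}\label{eq:witness}
h+d(x,t)\le k\qquad\text{and}\qquad d(x,t)<1+d(y,t).
\end{equation}
Take a shortest path from $x$ to $t$. By \eqref{eq:witness}, its first edge does not lead to the parent $y$ of $x$. Therefore, as long as the path uses edges of $F$, every step goes from a vertex to one of its children. No child is a sensor, so the path contains a link.

Let $e=pq$ be the first link on the path, traversed from $p$ to $q$. Then $p$ is $x$ or a descendant of $x$. Hence $x$ occurs on $W_e$, at $i:=\dep(x)\ge1$ steps from the end that is the root of $p$. The remainder of the path, from $q$ to $t$, has length at least $\dep(q)$. Thus
\[
d(x,t)\ge\big(\dep(p)-i\big)+1+\dep(q)=\ell(e)-i .
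\]
Also $\ell(e)-i\ge1+\dep(q)\ge\dep(p)\ge i$. Together with \eqref{eq:witness}, this gives
\[
h\le k-\max\{i,\ell(e)-i\}.
\]
Depending on the order chosen for the ends of $e$, either $(e,i,h)$ or $(e,\ell(e)-i,h)$ is a label with vector $\Phi(x,h)=\pi(v)$.
\end{proof}

\subsection{The number of labels on a walk}

The following computation is essentially the one in \cite[Section 7]{bkr}. We repeat it because we need all maximizers, over all $\ell$.

\begin{proof}[Proof of Lemma \ref{lem:length}]
For $\ell\le k+2$ the positive parts in the definition of $w$ can be dropped. Since $\sum_{i=1}^{\ell-1}\min\{i,\ell-i\}=\lfloor\ell^2/4\rfloor$, we get
\[
w(\ell)=(\ell-1)(k+1-\ell)+\lfloor\ell^2/4\rfloor .
\]
Consequently,
\begin{equation}\label{eq:increment}
w(\ell+1)-w(\ell)=k+1-\lfloor3\ell/2\rfloor\qquad(1\le\ell\le k+1).
\end{equation}
For $\ell\ge k+1$, only the indices $i\le k$ contribute to $w(\ell)$, and each contribution is nonincreasing in $\ell$. Moreover $w(k+2)<w(k+1)$ by \eqref{eq:increment}. Thus all maximizers satisfy $\ell\le k+1$.

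Put $j:=\lfloor k/3\rfloor$. The increment \eqref{eq:increment} is positive for $\ell\le2j$, equals $k-3j$ for $\ell=2j+1$, equals $k-3j-2$ for $\ell=2j+2$, and is negative for $\ell\ge2j+3$. For $k=3j$, $3j+1$ and $3j+2$, the sets of maximizers are therefore $\{2j+1,2j+2\}$, $\{2j+2\}$ and $\{2j+2,2j+3\}$, respectively. In each case this set is $\Lambda_k$. The maximum is
\[
w(2j+2)=(2j+1)(k-2j-1)+(j+1)^2 .
\]
In the three cases it equals $3j^2+j$, $3j^2+3j+1$ and $3j^2+5j+2$, which is $\gamma_k$ each time.
\end{proof}

\section{Step B: The shape of the optimal graphs}\label{sec:B}

We first treat graphs that are already known to consist of a skeleton and pendant paths.

\begin{lemma}\label{lem:skeleton}
Let $G$ arise from a skeleton by attaching one pendant path, of any length, to each vertex. Then conditions (i) and (ii) of Theorem \ref{thm:extremal} are equivalent for $(G,S)$.
\end{lemma}

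\begin{proof}
Let $\cL$ consist of the pairs $(s,h)$ with $s\in S$ and $0\le h\le k$, and of the pairs $(x,h)$ with $x\notin S$ in the skeleton and $0\le h\le\rho(x)$. The multigraph $H$ has the same cyclomatic number as $G$, so it has $m-1+c$ edges. By Lemma \ref{lem:length},
\[
|\cL|=(k+1)m+(m-1+c)\gamma_k .
\]
Put $\lambda:=\min\Lambda_k$. Distinct sensors are at distance at least $\lambda$. Let $x$ lie on the path replacing an edge $st$ of length $\ell\le\lambda+1$, at $i$ steps from its owner $s$, where $1\le i\le\ell/2$. For every sensor $u$,
\begin{equation}\label{eq:through}
d(x,u)=\min\{i+d(s,u),\ \ell-i+d(t,u)\}.
\end{equation}
In particular, $d(x,s)=i$, $d(x,t)=\ell-i$, and $d(x,u)\ge i+\lambda$ for $u\notin\{s,t\}$.

\emph{The map $\Phi$ is injective on $\cL$.} Given $\varphi\in\Phi(\cL)$, call a sensor $u$ \emph{near} if $\varphi_u\le k$ and $\varphi_u<\lambda+\min\varphi$. If $\varphi=\Phi(s,h)$, then $s$ is the only near sensor, and $h=\varphi_s$. If $\varphi=\Phi(x,h)$ with $x$ as above, then
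\[
\varphi_s=h+i,\qquad \varphi_t=h+\ell-i\le k,\qquad 0\le\varphi_t-\varphi_s\le\ell-2<\lambda .
\]
So the near sensors are exactly $s$ and $t$. The sum $\varphi_s+\varphi_t$ has the parity of $\ell$. This identifies the edge of $H$, because the lengths of parallel edges differ by one. The difference $\varphi_t-\varphi_s$ then determines $x$, and $\varphi_s$ determines $h$.

\emph{The profiles of the vertices.} The vertex at distance $h$ from $x$ on the path attached to $x$ has profile $\Phi(x,h)$. If it is not a surplus vertex, then $(x,h)\in\cL$. If it is a surplus vertex of $s$, at distance $j$ from $s$, then its profile is $\Phi(s,j)$. This is clear when $x=s$. Otherwise $j=h+i$ and $h+\ell-i>k$, so the second term in \eqref{eq:through} does not affect the truncated distances. For $j>k$ the vertex is not measured.

Hence every measured vertex has its profile in $\Phi(\cL)$, and (i) holds if and only if $\pi$ is a bijection from $V$ onto $\Phi(\cL)$. By injectivity, a vector $\Phi(x,h)$ with $x\notin S$ and $h\le\rho(x)$ can belong only to the vertex at distance $h$ from $x$ on the path attached to $x$. A vector $\Phi(s,j)$ with $1\le j\le k$ belongs precisely to the surplus vertices of $s$ at distance $j$. Therefore $\pi$ is such a bijection exactly when (S1) and (S2) hold.
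\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Lemma \ref{lem:skeleton} shows that (ii) implies (i). For the converse, assume (i). By the same lemma, it suffices to show that $G$ consists of a skeleton and pendant paths.

Both inequalities in \eqref{eq:chain} are equalities. Hence $\ell(e)\in\Lambda_k$ for every link $e$, and distinct labels have distinct vectors. Since $\ell(e)\le k+1$, the triple $(e,i,0)$ is a label for every $1\le i\le\ell(e)-1$, and its vector is $\pi(x^e_i)$. Thus no inner vertex is repeated, either on one sensor walk or on two different ones. The union $G_0$ of $S$ and all sensor walks is therefore a subdivision of a multigraph $H$ on $S$, with edge lengths in $\Lambda_k$.

The graph $G_0$ contains every link, and it contains the edge from each of its non-sensor vertices to the parent. So $G$ arises from $G_0$ by attaching a rooted tree to each vertex. In particular, $H$ is connected. Two vertices of an attached tree at the same distance from its root have the same profile. As $S$ is resolving, each attached tree is a pendant path.

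If a link $e$ gave a loop of $H$ at $s$, then the labels $(e,1,0)$ and $(s,1)$ would have the same vector. If two parallel edges $st$ had the same length, then the neighbors of $s$ on the two paths would have the same profile, by \eqref{eq:through}. Both are impossible, so $G_0$ is a skeleton.

Finally, a multigraph $H$ as in Definition \ref{def:skeleton} with $m$ vertices can have any number of edges from $m-1$ to $|\Lambda_k|\binom m2$, and no other number. Every skeleton has a saturated extension, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying Proposition \ref{prop:main} to a smallest resolving set and rearranging gives \eqref{eq:main}.

Now let the right-hand side $m$ of \eqref{eq:main} satisfy the stated conditions. If $m=1$, then $c=0$ and $n\le k+1$, and a path with a sensor at one end attains the bound. Let $m\ge2$, and put $n^\star:=(k+1)m+(m-1+c)\gamma_k$. By the definition of $m$,
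\[
0\le n^\star-n\le k+\gamma_k .
\]
Take the basic extension of a skeleton for which $H$ has $m$ vertices and $m-1+c$ edges. It has $n^\star$ vertices and is resolved by $S$. Two of the sensors carry $2k$ vertices outside the skeleton, and the path replacing one edge $e$ carries a further $\gamma_k-(\ell(e)-1)\ge\gamma_k-k$. We can therefore delete $n^\star-n$ vertices outside the skeleton, one leaf at a time. This changes neither $c$ nor the distances among the remaining vertices. The resulting graph has $n$ vertices and is still resolved by $S$, so it attains \eqref{eq:main}.
\end{proof}

\section{Step C: Covering a surface by discs}\label{sec:C}

This section proves Proposition \ref{prop:surface}. As in \cite{jr}, we separate the vertices from the sensors by few small sets. We obtain these sets by cutting along the sensor forest, in the spirit of the shortest-path separators of Lipton and Tarjan \cite{lt}.

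\begin{lemma}[Covering]\label{lem:cover}
Let $K$ be a multigraph, cellularly embedded in a surface of Euler genus $g$, in which every facial walk has at most three edges. Let $F$ be a spanning forest of $K$ with $m$ trees, rooted at the vertices of a set $S$, and assume that $m+g\ge3$. Call the edges outside $F$ links, and let $\dep$ denote the distance in $F$ to the root.

Then there is a cellularly embedded subgraph $M$ of $K$ containing $S$, and a set of at most $3(m+g-2)$ faces of $M$, such that:
\begin{itemize}
\item[(i)] every vertex of $K$ outside $S$ lies in the closure of one of these faces;
\item[(ii)] the boundary walk of each of these faces consists of two links $pq$ and $p'q'$, and of two walks in $F$ with at most $\dep(p)+\dep(q)+\dep(p')+\dep(q')$ edges in total.
\end{itemize}
\end{lemma}

The second lemma is the pattern bound of \cite{fmw}, stated for integer edge lengths.

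\begin{lemma}[Patterns in a disc]\label{lem:disc}
Let $D$ be a connected plane multigraph with positive integer edge lengths, whose outer face is bounded by a cycle $C$ of total length $L$. Call two vertices $v,v'$ \emph{equivalent} if $d_D(v,p)-d_D(v',p)$ is the same for all $p\in V(C)$. Then there are at most $L^2+1$ equivalence classes.
\end{lemma}

\subsection{Consequences of the covering}

\begin{proof}[Proof of Proposition \ref{prop:surface} subject to Lemmas \ref{lem:cover} and \ref{lem:disc}]
Assume that $m+g\ge3$, and fix $a\in\{1,\dots,k\}$. We bound the number of profiles of vertices of depth $a$.

\emph{Completing the embedding.} Let $G_a$ be the subgraph of $G$ induced by the vertices $u$ with $2\dep(u)\le k+a$. It contains $S$ and all vertices of depth $a$. It is closed under taking parents, so the sensor forest restricts to a spanning forest $F$ of $G_a$ with the same depths.

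We add edges to $G_a$, allowing loops and parallel edges. While some face is not an open disc, we draw an edge in it that does not separate it. This raises the Euler characteristic of the face, so eventually the embedding is cellular. We then add diagonals until every facial walk has at most three edges. Call the resulting multigraph $K$. Old edges get length one, and a new edge $pq$ gets length
\[
k+a+1-\dep(p)-\dep(q)\ \ge\ 1+|\dep(p)-\dep(q)| .
\]
Thus along every edge of $K$ the depth changes by at most the length of the edge. Moreover, every edge $pq$ of $K$, old or new, satisfies
\begin{equation}\label{eq:short}
\dep(p)+\mathrm{length}(pq)+\dep(q)\le k+a+1 .
\end{equation}

\emph{The profiles are unchanged.} We claim that
\begin{equation}\label{eq:same}
\min\{d_K(v,s),\,k+1\}=d_k(v,s)\qquad\text{whenever }\dep(v)=a\text{ and }s\in S .
\end{equation}
A path in $K$ from $v$ to $s$ that traverses a new edge from $p$ to $q$ has length at least
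\[
\big(\dep(p)-a\big)+\big(k+a+1-\dep(p)-\dep(q)\big)+\dep(q)=k+1 .
\]
All other paths in $K$ are paths in $G$. Conversely, suppose that $d(v,s)\le k$, and let $u$ lie on a shortest path from $v$ to $s$ in $G$. Then $\dep(u)\le a+d(v,u)$ and $\dep(u)\le d(u,s)$, so $2\dep(u)\le a+k$. This path therefore lies in $G_a$, which proves \eqref{eq:same}.

\emph{Counting in one disc.} Apply Lemma \ref{lem:cover} to $K$ and $F$, and let $f$ be one of the faces it provides. Cut the surface along the boundary walk of $f$. The part of $K$ in the closure of $f$ becomes a plane multigraph $D$ bounded by a cycle $C$, which has one vertex or edge for each occurrence of a vertex or edge on the walk. The multigraph $D$ is connected because $K$ is. By Lemma \ref{lem:cover}(ii) and \eqref{eq:short}, the length of $C$ is at most $2(k+a+1)$.

Write $\bar v$ for the vertex of $K$ that corresponds to $v\in V(D)$. No sensor lies in the open face $f$, so every path from $\bar v$ to a sensor meets the boundary of $f$. Hence
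\[
d_K(\bar v,s)=\min_{p\in V(C)}\big(d_D(v,p)+d_K(\bar p,s)\big)\qquad(v\in V(D),\ s\in S).
\]
If $v$ and $v'$ are equivalent in $D$, it follows that $d_K(\bar v,s)-d_K(\bar v',s)$ does not depend on $s$. If in addition both vertices have depth $a$, then by \eqref{eq:same} both distance vectors have minimum $a$, so the difference is zero. By \eqref{eq:same} again, $\pi(\bar v)=\pi(\bar v')$.

Lemma \ref{lem:disc} now shows that the vertices of depth $a$ in the closure of $f$ have at most $4(k+a+1)^2+1$ profiles.

\emph{Summation.} The sensors have $m$ profiles. By Lemma \ref{lem:cover}(i),
\[
N_k(G,S)\le m+3(m+g-2)\sum_{a=1}^k\big(4(k+a+1)^2+1\big).
\]
Since $\sum_{a=1}^k(k+a+1)^2=k(k+1)(14k+13)/6$, this is the first claimed bound. It implies the second when $m+g\ge3$. If $m+g\le2$, the second follows from $N_k(G,S)\le(k+2)^m\le(k+2)^2$.
\end{proof}

\subsection{Proof that the covering exists}

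\begin{proof}[Proof of Lemma \ref{lem:cover}]
The \emph{weight} $\omega(f)$ of a face is the number of links on its boundary walk, counted with multiplicity. Start with $K$. As long as some link separates two distinct faces of total weight at most four, delete it. The two faces merge into an open disc of weight at most two. Let $M_0$ be the final multigraph. It is cellularly embedded and contains $F$. All its faces have weight at most three, and those of weight three are faces of $K$ bounded by three links.

If $M_0$ has $b$ links, then it has $|V(K)|-m+b$ edges, so by Euler's formula it has $b-(m+g-2)$ faces. Each link is counted twice in the weights, and thus
\begin{equation}\label{eq:euler}
\sum_f\big(\omega(f)-2\big)=2(m+g-2)>0 .
\end{equation}
In particular, some face has weight three.

Let $f$ be a face of weight at most two. The edges that occur exactly once on its boundary walk are those that separate $f$ from other faces. There is such an edge, since $f$ is not the only face. These edges form a subgraph with all degrees even, so they do not all belong to the forest $F$. Hence a link separates $f$ from another face $f'$. That link was not deleted, so $\omega(f)=2$ and $\omega(f')=3$. The other link on the boundary of $f$ also occurs only once there, so it too separates $f$ from a face of weight three.

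All faces therefore have weight two or three, and by \eqref{eq:euler} exactly $2(m+g-2)$ have weight three. Counting the links between the two kinds of faces shows that at most $3(m+g-2)$ have weight two. These are the faces that we select. A vertex outside $S$ is incident with the forest edge to its parent, and no face of weight three has a forest edge on its boundary. This proves (i) for $M_0$.

Now obtain $M$ from $M_0$ by repeatedly deleting vertices of degree one that are not in $S$. At every stage the remaining vertices are closed under taking parents, so the edge deleted with a vertex is the one to its parent. The faces remain open discs, keep their links, and can only grow. Thus (i) still holds.

The boundary walk of a selected face consists of two links and two walks in $F$, each running from an end of one link to an end of the other. A facial walk reverses along an edge only at a vertex of degree one, and in $M$ such a vertex is a root. So once a walk in $F$ has stepped from a parent to a child, it cannot step to a parent again. Its number of edges is therefore at most the sum of the depths of its two ends. This proves (ii).
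\end{proof}

\subsection{Distance patterns in a disc}

We use the following bound for weakly separated families.

\begin{theorem}[{\cite[Theorem 1.3]{lz}; see \cite[Lemma 1]{fmw} for a short proof}]\label{thm:lz}
Let $\mathcal Z\subseteq\{-1,+1\}^N$ be a family of vectors, each with exactly $b$ entries $+1$. Suppose that there are no four positions $i_1<i_2<i_3<i_4$ at which one member of $\mathcal Z$ reads $(+,-,+,-)$ and another reads $(-,+,-,+)$. Then $|\mathcal Z|\le b(N-b)+1$.
\end{theorem}

The deduction below follows \cite{lp,fmw}. We include it to obtain the precise form that we used above.

\begin{proof}[Proof of Lemma \ref{lem:disc}]
Replace each edge of length $l$ by a path of $2l$ unit edges. This doubles all distances and makes the graph bipartite. Let $p_0,p_1,\dots,p_{2L}=p_0$ be the new outer cycle. The vector
\[
z^v:=\big(d(v,p_i)-d(v,p_{i-1})\big)_{i=1}^{2L}
\]
has entries $\pm1$ and sum zero. Vertices with the same vector are equivalent. It therefore suffices to verify the hypothesis of Theorem \ref{thm:lz}, with $N=2L$ and $b=L$.

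Suppose that $z^v$ and $z^{v'}$ violate it, and put $\delta(u):=d(v,u)-d(v',u)$. Along the outer cycle, $\delta$ goes up, down, up and down, in this cyclic order. Then some non-integer level $\theta$ is crossed at least four times. Indeed, each level between the minimum and the maximum of $\delta$ on the cycle is crossed on both arcs between a minimum point and a maximum point. If there were no further crossings, $\delta$ would be monotone on both arcs, which is not the case.

So four vertices of the outer cycle belong alternately to $U:=\{u:\delta(u)<\theta\}$ and $U':=\{u:\delta(u)>\theta\}$. By the triangle inequality, $\delta$ does not increase along a shortest path towards $v$, and does not decrease along a shortest path towards $v'$. Hence $U$ and $U'$ both induce connected subgraphs. Two disjoint connected subgraphs of a disc cannot alternate on its boundary, so we have a contradiction.
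\end{proof}

\section{Step D: Large graphs on surfaces}\label{sec:D}

Fix $r\ge1$, and define
\[
X:=\big\{x\in\{1,\dots,3r-1\}^3:\ |x_i-x_j|<2r\le x_i+x_j\ \text{ for all }i\ne j\big\}.
\]
We call $t_1:=(0,2r,2r)$, $t_2:=(2r,0,2r)$ and $t_3:=(2r,2r,0)$ the \emph{terminals}. Vertex sets of this type occur in the non-planar construction of \cite{hmpsw}. The point here is that $X$ can be realized in the plane.

The set $X$ contains the whole cube $\{r,\dots,3r-1\}^3$. If instead some coordinate equals $i\le r-1$, then the other two range freely over the $2i$ values from $2r-i$ to $2r+i-1$. Thus
\begin{equation}\label{eq:sizeX}
|X|=8r^3+3\sum_{i=1}^{r-1}(2i)^2=12r^3-6r^2+2r .
\end{equation}

\begin{lemma}\label{lem:piece}
There is a plane graph $\Gamma$ on $X\cup\{t_1,t_2,t_3\}$, with the terminals on its outer face, such that $d_\Gamma(x,t_i)=x_i$ for every vertex $x$ and $i=1,2,3$.
\end{lemma}

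\begin{proof}[Proof of Proposition \ref{prop:construction} subject to Lemma \ref{lem:piece}]
Let $S$ be the vertex set of the triangulation, which has $2(m+g-2)$ faces. Draw a copy of $\Gamma$ in each face, with the terminals at the three corners, and erase the edges of the triangulation. The resulting graph is connected, and by \eqref{eq:sizeX} it has the claimed order. Distinct sensors are at distance at least $2r$.

Let $v$ be the copy of $x\in X$ in a face with corners $s_1,s_2,s_3$. The first sensor on any path from $v$ is some corner $s_j$, and it is reached after at least $x_j$ steps. Since $x_j+2r>x_i$ for all $i,j$, we get $d(v,s_i)=x_i\le3r-1\le k$. Every other sensor is at distance at least $\min_jx_j+2r$ from $v$.

The corners are therefore exactly the sensors $s$ with $d_k(v,s)\le k$ and $d_k(v,s)<\min\pi(v)+2r$. Different faces have different sets of corners, so $\pi(v)$ determines the face, and then $x$. Each sensor is identified by the zero in its profile. Hence $S$ is threshold-$k$ resolving.
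\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:piece}]
We construct $\Gamma$ with two properties:
\begin{itemize}
\item[(a)] adjacent vertices differ by at most one in each coordinate;
\item[(b)] for each $i$, every vertex other than $t_i$ has a neighbor with smaller $i$-th coordinate.
\end{itemize}
Since $t_i$ is the only vertex whose $i$-th coordinate is zero, (a) gives $d_\Gamma(x,t_i)\ge x_i$ and (b) gives $d_\Gamma(x,t_i)\le x_i$. Let $\mu(x)\ge2r$ be the sum of the two smallest coordinates of $x$. We add the vertices in order of increasing $\mu$.

\emph{Case 1: $\mu(x)=2r$.} Write $[j,y]:=(r+j,\,r-j,\,r+y)$. The vertices with $x_1+x_2=2r$ and $x_3\ge\max\{x_1,x_2\}$ form a \emph{wing}. It consists of the points $[j,y]$ with $|j|\le y\le2r-1-|j|$, together with $t_1=[-r,r]$ and $t_2=[r,r]$. Draw $[j,y]$ at the point $(j,y)$ of the plane. Join points of the wing at Euclidean distance one, and for both choices of sign add the edges
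\begin{align*}
&[\pm j,\,j]\sim[\pm(j+1),\,j+1] &&(0\le j\le r-1),\\
&[\pm j,\,2r-1-j]\sim[\pm(j+1),\,2r-2-j] &&(0\le j\le r-2).
\end{align*}
We call these the lower and upper rim edges. They are diagonals of distinct unit squares, so the drawing is plane. It lies in the wedge $y\ge|j|$, and the lower rim edges form paths from $o:=(r,r,r)$ to $t_1$ and $t_2$ along the two sides of the wedge.

Permuting the coordinates gives two more wings, and any two wings share exactly one of these paths. Gluing the three wedges around $o$ gives a plane graph on the vertices with $\mu=2r$. The sides of the wedges are unused beyond the terminals, so the terminals lie on the outer face. Property (a) is clear.

For (b), consider a non-terminal vertex $[j,y]$. If $[j+1,y]$ is not in the wing, then $j\ge0$, and either $y=j$, or $y=2r-1-j$ with $j\le r-2$. In both situations a rim edge leads to column $j+1$. So $[j,y]$ always has a neighbor with smaller $x_2$, and by symmetry one with smaller $x_1$. If $y>|j|$, a vertical edge decreases $x_3$, and if $y=|j|>0$, a lower rim edge does. The vertex $o$ has a neighbor with smaller $x_3$ in another wing. Finally, the lower rim edge at a terminal decreases both of its nonzero coordinates.

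\emph{Case 2: $\mu(x)=2r+1$.} After permuting the coordinates, $x=(r+j+1,\,r-j,\,r+y)$ with $j\ge0$ and $j+1\le y\le2r-1-j$. If $y\ge j+2$, join $x$ to
\[
[j,y-1]=x-(1,0,1)\quad\text{and}\quad[j+1,y-1]=x-(0,1,1).
\]
If $y=j+1$, join $x$ to
\[
[j,j]=x-(1,0,1)\quad\text{and}\quad[j+1,j+1]=x-(0,1,0).
\]
Properties (a) and (b) hold at $x$. Its two neighbors are adjacent vertices of the wing, so we can draw $x$ and its edges alongside the edge between them. This keeps the drawing plane and the terminals on the outer face.

\emph{Case 3: $\mu(x)\ge2r+2$.} The point $x':=x-(1,1,1)$ satisfies $|x'_i-x'_j|<2r\le x'_i+x'_j$ for all $i\ne j$. These inequalities force its coordinates to be positive, so $x'\in X$. Attach $x$ as a leaf to $x'$. This preserves (a), (b) and the properties of the drawing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Proposition \ref{prop:surface}, applied to a smallest resolving set, gives the inequality. The sphere has simplicial triangulations with $m$ vertices for every $m\ge4$. Proposition \ref{prop:construction} therefore yields planar graphs with $\Tmd_k\le m$ and
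\[
n=m+(2m-4)(12r^3-6r^2+2r),\qquad r=\lfloor(k+1)/3\rfloor .
\]
As $k$ and $m$ tend to infinity, $n/\big(m(k+1)^3\big)$ tends to $24/27=8/9$. So the inequality fails for these graphs if $28$ is replaced by a constant below $8/9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bkr} Z.~Bartha, J.~Komj\'athy and J.~Raes. Sharp bound on the threshold metric dimension of trees. arXiv:2111.08813, 2021. Published as: Sharp bound on the truncated metric dimension of trees, \emph{Discrete Math.} 346, 2023.

\bibitem{bbfqr} L.~Beaudou, J.~Bok, F.~Foucaud, D.~A.~Quiroz and J.-F.~Raymond. Profile and neighbourhood complexity of graphs excluding a minor and tree-structured graphs. arXiv:2501.08895, 2025.

\bibitem{bdfhmp} L.~Beaudou, P.~Dankelmann, F.~Foucaud, M.~A.~Henning, A.~Mary and A.~Parreau. Bounding the order of a graph using its diameter and metric dimension: a study through tree decompositions and VC dimension. \emph{SIAM J. Discrete Math.} 32:902--918, 2018.

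\bibitem{bflp} G.~Berthe, F.~Foucaud, T.~Lehtil\"a and A.~Parreau. Neighbourhood complexity and identification problems for graphs of bounded treewidth and pathwidth. arXiv:2607.16889, 2026.

\bibitem{cfh} D.~Chakraborty, F.~Foucaud and A.~Hakanen. Distance-based (and path-based) covering problems for graphs of given cyclomatic number. arXiv:2509.00383, 2025.

\bibitem{fmw} V.~Fredslund-Hansen, S.~Mozes and O.~Weimann. A tight bound for facial distance patterns in planar graphs. arXiv:2608.07187, 2026.

\bibitem{fglty} R.~M.~Frongillo, J.~Geneson, M.~E.~Lladser, R.~C.~Tillquist and E.~Yi. Truncated metric dimension for finite graphs. \emph{Discrete Appl. Math.} 320:150--169, 2022.

\bibitem{gy} P.~Gutkovich and Z.~S.~Yeoh. Computing truncated metric dimension of trees. arXiv:2302.05960, 2023.

\bibitem{hm76} F.~Harary and R.~A.~Melter. On the metric dimension of a graph. \emph{Ars Combin.} 2:191--195, 1976.

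\bibitem{hmpsw} C.~Hernando, M.~Mora, I.~M.~Pelayo, C.~Seara and D.~R.~Wood. Extremal graph theory for metric dimension and diameter. \emph{Electron. J. Combin.} 17:R30, 2010.

\bibitem{jr} G.~Joret and C.~Rambaud. Neighborhood complexity of planar graphs. \emph{Combinatorica} 44, 2024. arXiv:2302.12633.

\bibitem{lz} B.~Leclerc and A.~Zelevinsky. Quasicommuting families of quantum Pl\"ucker coordinates. \emph{Amer. Math. Soc. Transl. Ser.~2} 181:85--108, 1998.

\bibitem{lp} J.~Li and M.~Parter. Planar diameter via metric compression. In \emph{Proceedings of STOC 2019}, 152--163.

\bibitem{lt} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36:177--189, 1979.

\bibitem{mehlhorn} K.~Mehlhorn. A faster approximation algorithm for the Steiner problem in graphs. \emph{Inform. Process. Lett.} 27:125--128, 1988.

\bibitem{rs84} D.~F.~Rall and P.~J.~Slater. On location-domination numbers for certain classes of graphs. \emph{Congr. Numer.} 45:97--106, 1984.

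\bibitem{ss} J.~Sedlar and R.~\v{S}krekovski. Bounds on metric dimensions of graphs with edge disjoint cycles. arXiv:2010.10326, 2020.

\bibitem{slater75} P.~J.~Slater. Leaves of trees. \emph{Congr. Numer.} 14:549--559, 1975.

\bibitem{slater87} P.~J.~Slater. Domination and location in acyclic graphs. \emph{Networks} 17:55--64, 1987.

\end{thebibliography}
\end{document}
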